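\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{prooof}{\par\noindent{\bf Proof:} }%
                       {\hfill{\bf Q.E.D.}\par\medskip}

\newcommand{\p}{\partial}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\Complex}{{\mathbb C}}
\newcommand{\Integer}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantizing the Rothstein super-Poisson bracket\\
       without a Fedosov connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bordemann's theorem that the Rothstein bracket on the
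sections of a Grassmann algebra bundle over a symplectic manifold has a
deformation quantization by real bidifferential operators of alternating
symmetry. The generalized eigenspaces of one explicit derivation grade a Moyal
algebra by the integers, and the deformed algebra is a quotient of the part of
weight zero. There is no flatness equation to solve and no obstruction to
examine. The Rothstein bracket appears as a Dirac bracket. The existence of star
products on symplectic manifolds is not assumed; it is the case of a vector
bundle of rank zero.
\end{abstract}

\section*{Introduction}

Deformation quantization \cite{BFFLS78} asks for an associative product on formal
power series of classical observables which starts with the pointwise product and
whose commutator starts with the Poisson bracket. Such star products exist on all
symplectic manifolds by De Wilde and Lecomte \cite{DL83} and Fedosov \cite{Fed94},
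and on all Poisson manifolds by Kontsevich \cite{Kon03}.

For split supermanifolds with Rothstein's bracket, existence was proved by
Bordemann \cite{Bor96,Bor00} with Fedosov's method. His proof has three stages.
A nonlinear equation for a flat connection is solved by induction, using a Koszul
homotopy and the two Bianchi identities. A second induction determines the flat
sections. Finally the bracket is extracted from both recursions by solving a
quadratic matrix equation. Later treatments use variants of Fedosov's connection
\cite{DLS01,Ber09} (see also \cite{Val11}), Gelfand--Kazhdan descent \cite{Ama21},
the graded formality theorem \cite{CF07}, or an additional K\"ahler structure
\cite{Kar16}. In this paper the first two stages are replaced by the
decomposition of a linear map into generalized eigenspaces, followed by a
reordering of monomials, and the third by a linear equation.

The setting is the following. Let $(M,\omega)$ be a symplectic manifold of
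dimension $2m$ with Poisson tensor $\Lambda$. Let $E$ be a real vector bundle of
rank $n$ over $M$, with a nondegenerate fibre metric $q$ of any signature and a
metric connection $\nabla^E$ of curvature $R^E$. Put
\[
  \cC_0:=\Gamma(\Ext E^*)\otimes\Complex,\qquad \cC:=\cC_0[[\lambda]].
\]
In coordinates $x^i$ and a local frame $e_A$ of $E$, with dual frame $e^A$,
Rothstein's bracket \cite{Rot91} on $\cC_0$ is
\begin{equation}\label{Rothstein}
 \{\phi,\psi\}_R=\Lambda^{ij}\big((1-2\hat R^E)^{-1}\big)^k_i\wedge
     \nabla^E_k\phi\wedge\nabla^E_j\psi
     +q^{AB}\,(j(e_A)\phi)\wedge(i(e_B)\psi),
\end{equation}
where $i(e_A)$ and $j(e_A)$ are the left and right derivatives with respect to
$e^A$, and $\hat R^E$ is the nilpotent matrix
\begin{equation}\label{hatR}
 (\hat R^E)^k_j:=-\tfrac14\,\Lambda^{ki}\,
        q\big(e_A,R^E(\p_i,\p_j)e_B\big)\,e^A\wedge e^B .
\end{equation}
We construct a star product on $\cC$ with first order term (\ref{Rothstein}). It
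depends on the same data as Bordemann's and has all the properties stated in
\cite[Theorems 1.3, 1.4 and Corollary 1.1]{Bor00}. Beyond linear algebra and
tensor calculus we use only Darboux's theorem and the existence of a
torsion-free connection preserving $\omega$.

The idea is to adjoin Weyl variables $y^i$ and covariant momenta $p_i$ for the
magnetic field $\omega$, and to consider the element $H=y^ip_i$. Up to the
deformation parameter, the commutator with $H$ is triangular with integer
eigenvalues. It therefore decomposes the enlarged algebra $\cA$ into weight spaces
$\cA_k$, and the quantization is
\begin{equation}\label{idea}
   \cA_0\Big/\,\overline{\textstyle\sum_{k>0}\cA_{-k}\circ\cA_k}\,.
\end{equation}

Several ingredients come from earlier work. The even part of our phase space is
that of Grigoriev and Lyakhovich \cite{GL00}, who also view the Poisson bracket of
$M$ as a Dirac bracket; they go on to convert the constraints order by order and so
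recover Fedosov's recursion. A quotient of the form (\ref{idea}) is known in
representation theory as a $B$-algebra \cite[Section 5.1]{BLPW14} or Cartan
subquotient. Losev \cite[Section 5]{Los15} uses it to quantize the fixed locus of
a Hamiltonian torus action on an already quantized symplectic variety, and
Theorem \ref{split} below is a formal counterpart of his result. The element $H$
is an algebraic version of the symplectic Dirac operator \cite{Hab95}, and
obtaining a grading from the semisimple part of a derivation is familiar from
Poincar\'e--Dulac normal forms. Passing to a lowest weight is the principle of
Toeplitz quantization \cite{Gui95,Mel04,CLM26} and of the lowest Landau level
\cite{Cha24,Kor22}, where it is carried out analytically after choosing an almost
complex structure. What I have not found in the literature is the observation that
the weight spaces of $H$ can take the place of Fedosov's connection.

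Section 1.1 contains the construction of the star product (Theorem \ref{ass}).
In Section 1.2 its terms of order zero and one are computed
(Theorem \ref{bracket}), which completes the proof. Section 2 illustrates the
construction for flat bundles.

\medskip
\noindent{\bf Notation}: Repeated indices are summed. We write $\p_i=\p/\p x^i$,
$\nabla_i=\nabla_{\p_i}$ and $\omega_{ij}=\omega(\p_i,\p_j)$. The signs are those
of \cite{Bor00}: $\Lambda^{ik}\omega_{jk}=\delta^i_j$, the matrix $q^{AB}$ is
inverse to $q(e_A,e_B)$, and $j(e)=P_E\,i(e)$, where $P_E$ is the parity
$e^A\mapsto-e^A$. On $\cC$ we also have the map
$P_\lambda:\lambda\mapsto-\lambda$ and the complex conjugation $C$, which fixes
$\lambda$. A graded antiautomorphism is a bijection which reverses products, with
a minus sign when both factors are odd. We work over $\Real$ with a formal
parameter $\nu$; at the end we complexify and put $\nu={\bf i}\lambda$.

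\section{A star product from the weight spaces of a derivation}

\subsection{The construction}

Choose a torsion-free connection $\nabla^M$ on $M$ with $\nabla^M\omega=0$. Let
$\nabla$ denote the connection $\nabla^M\oplus\nabla^E$ and its extension to
tensors, and let $R$ be its curvature on $TM\oplus E$. By a {\em chart} we mean an
open set $U$ with coordinates $x^i$ and a frame $e_A$ in which $\omega_{ij}$ and
$q^{AB}$ are constant. Charts cover $M$ by Darboux's theorem and the Gram--Schmidt
process. We work in one chart until Lemma \ref{glue}.

With even formal variables $\nu,y^1,\dots,y^{2m},\xi_1,\dots,\xi_{2m}$ we form the
supercommutative algebras
\[
  \cC_U:=\Gamma(U,\Ext E^*)[[\nu]]\quad\subset\quad
  \cW:=\cC_U[[y]]\quad\subset\quad \cA:=\cC_U[[y,\xi]].
\]
Their undeformed product is written $\mu(a\otimes b)=ab$. Consider the operator
with constant coefficients
\[
 \Theta:=\p_{\xi_i}\otimes\p_{x^i}-\p_{x^i}\otimes\p_{\xi_i}
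     -\omega_{ij}\,\p_{\xi_i}\otimes\p_{\xi_j}
     +\Lambda^{ij}\,\p_{y^i}\otimes\p_{y^j}
     -q^{AB}\,i(e_A)\otimes i(e_B).
\]
Tensor products obey the Koszul sign rule, so the last term, with its sign, sends
$a\otimes b$ to $q^{AB}j(e_A)a\otimes i(e_B)b$. The Moyal product on $\cA$ is
\begin{equation}\label{moyal}
  a\circ b:=\sum_{r\geq0}\frac{(\nu/2)^r}{r!}\,\Theta_r(a,b),\qquad
  \Theta_r(a,b):=\mu\big(\Theta^r(a\otimes b)\big).
\end{equation}
We write $\{a,b\}:=\Theta_1(a,b)$, and $[a,b]$ for the supercommutator of $\circ$.

If $K$ is an endomorphism of $TM\oplus E$ over $U$ which preserves the two summands
and is skew for $\omega$ and $q$, let
\[
  Q(K):=-\tfrac12\,\omega(\p_k,K\p_l)\,y^ky^l+\tfrac12\,q(e_A,Ke_B)\,e^Ae^B .
\]
The connection matrices $K_i$, defined by $\nabla_i=\p_i+K_i$, are of this kind.
We set
\begin{equation}\label{H}
  p_i:=\xi_i+Q(K_i),\qquad H:=y^ip_i,\qquad
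  \Delta:=\frac1\nu\,[H,\,\cdot\,].
\end{equation}

Give $y^i,\xi_i,e^A$ the degree $1$ and $\nu$ the degree $3$. Let
$\cF^d\subset\cA$ consist of the series all of whose terms have degree at least
$d$. Convergence, continuity and closure always refer to this complete filtration.
We shall use the variables
\[
   z^\pm_j:=\xi_j\pm\omega_{jk}y^k
\]
in place of $y$ and $\xi$. A {\em monomial} is an element
$(z^-)^\alpha\phi\,(z^+)^\beta$ with multi-indices $\alpha,\beta$ and with
$\phi\in\cC_U$ homogeneous. Finally, $T:\cA\to\cA$ denotes the substitution
$\nu\mapsto-\nu$, $y\mapsto-y$.

\begin{prop}\label{basic}
These structures have the following properties.
\begin{enumerate}
\item The product $\circ$ is associative with unit $1$, and $\Delta$ is a
  derivation of it. The map $P_E$ is an automorphism commuting with $\Delta$, and
  $T$ is a graded antiautomorphism with $T\Delta=-\Delta T$.
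\item If $a\in\cF^r$ and $b\in\cF^s$, then $a\circ b\equiv ab$ modulo
  $\cF^{r+s+1}$.
\item If $a=(z^-)^\alpha\phi\,(z^+)^\beta$ is a monomial of degree $d$, then
  $\Delta a\equiv(|\beta|-|\alpha|)\,a$ modulo $\cF^{d+1}$.
\end{enumerate}
\end{prop}
\begin{prooof}
1. The three copies $\Theta^{12},\Theta^{13},\Theta^{23}$ of $\Theta$ on a triple
tensor product commute, since they are even and have constant coefficients. By the
Leibniz rule, both bracketings of $a\circ b\circ c$ are therefore obtained by
applying $\exp\frac\nu2(\Theta^{12}+\Theta^{13}+\Theta^{23})$ to
$a\otimes b\otimes c$ and multiplying. The graded flip of the two tensor factors
turns $\Theta$ into $-\Theta$. Hence $[a,b]$ is twice the sum of the terms of
(\ref{moyal}) with odd $r$, so $\Delta$ is well defined. It is a derivation
commuting with the automorphism $P_E$ because $H$ is even. Since $\Theta$ is
invariant under $y\mapsto-y$, the flip also shows that $T$ is a graded
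antiautomorphism. From $TH=-H$ we get
$T\Delta a=-\nu^{-1}[Ta,TH]=-\Delta Ta$.

2. The operator $\Theta$ lowers the degree by at most $2$, and $\nu$ has degree $3$.

3. We have $H\equiv y^i\xi_i$ modulo $\cF^3$, and the term
$\nu^{r-1}\Theta_r(H,\cdot)$ of $\Delta$ raises the degree by at least
$3(r-1)+2-2r=r-1$. So $\Delta a\equiv\{y^i\xi_i,a\}$ modulo $\cF^{d+1}$. The
derivation $\{y^i\xi_i,\cdot\}$ of the undeformed product sends $\phi$ to
$y^i\p_i\phi$, which has higher degree. It interchanges $\xi_j$ and
$\omega_{jk}y^k$, and thus sends $z_j^\pm$ to $\pm z_j^\pm$.
\end{prooof}

For $k\in\Integer$ we define the space of elements of {\em weight} $k$ by
\[
  \cA_k:=\{a\in\cA\mid(\Delta-k)^Na\to0\ \mbox{ as }N\to\infty\}.
\]
By Proposition \ref{basic}.3, the operator $\prod_{|k|<d}(\Delta-k)$ maps $\cF^r$
into $\cF^{r+1}$ for $r<d$, so its $d$-th power vanishes on $\cA/\cF^d$. Thus
$\cA/\cF^d$ is the direct sum of the generalized eigenspaces of $\Delta$, and the
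projections onto them are polynomials in $\Delta$ which depend only on $k$ and $d$.
These projections are compatible with the maps $\cA/\cF^{d+1}\to\cA/\cF^d$. In the
limit they give filtration preserving projections $\pi_k$ of $\cA$ onto $\cA_k$
with $\sum_k\pi_k=1$ and $\pi_k\pi_l=0$ for $k\neq l$. We put
\[
  \tau:=\pi_0|_{\cC_U},\qquad u_j:=\pi_{-1}(z_j^-),\qquad v_j:=\pi_1(z_j^+).
\]
Powers such as $u^\alpha$ are $\circ$-products, with the factors in the order of
increasing index.

\begin{prop}\label{weights}
The weight spaces have the following properties.
\begin{enumerate}
\item The $\pi_k$ commute with $P_E$ and with multiplication by $\nu$, and
  $T\pi_k=\pi_{-k}T$. Both $\cA_k\circ\cA_l$ and $\nu^{-1}[\cA_k,\cA_l]$ lie in
  $\cA_{k+l}$.
\item Every $a\in\cA$ has a unique expansion
  \begin{equation}\label{normal}
     a=\sum_{\alpha,\beta}u^\alpha\circ\tau(\phi_{\alpha\beta})\circ v^\beta,
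     \qquad\phi_{\alpha\beta}\in\cC_U .
  \end{equation}
  If $a\in\cF^d$, then $\phi_{\alpha\beta}\in\cF^{d-|\alpha|-|\beta|}$. If
  $a\in\cA_k$, then only terms with $|\beta|-|\alpha|=k$ occur.
\end{enumerate}
\end{prop}
\begin{prooof}
1. The maps $P_E$ and $\nu$ commute with $\Delta$, and $T$ anticommutes with it.
The statement about products follows from
\[
 (\Delta-k-l)^N(a\circ b)=\sum_r\binom Nr(\Delta-k)^ra\circ(\Delta-l)^{N-r}b .
\]
Division by $\nu$ does not change the weight.

2. By Proposition \ref{basic}.3, a monomial of degree $d$ is an eigenvector of
$\Delta$ in $\cA/\cF^{d+1}$. Hence $u_j$, $v_j$ and $\tau(\phi)$ differ from
$z^-_j$, $z^+_j$ and $\phi$ by terms of higher degree. Define a continuous linear
map $\Phi:\cA\to\cA$ by
\[
  \Phi\big((z^-)^\alpha\phi\,(z^+)^\beta\big):=u^\alpha\circ\tau(\phi)\circ v^\beta .
\]
By Proposition \ref{basic}.2, $1-\Phi$ raises the degree. So $\Phi$ has the
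filtration preserving inverse $\sum_{r\geq0}(1-\Phi)^r$, which gives the first two
assertions. For the last one, apply $\pi_k$ to (\ref{normal}).
\end{prooof}

Let $\sigma:\cA\to\cC_U$ be the map $a\mapsto\phi_{00}$. It is
$\Real[[\nu]]$-linear, preserves the filtration, and satisfies $\sigma\tau=1$. Let
$\cJ$ be the closed linear span of all $\cA_{-k}\circ\cA_k$ with $k>0$. By
Proposition \ref{weights}.1, this is a two-sided ideal of $\cA_0$ which is stable
under $P_E$ and $T$.

\begin{theorem}\label{split}
The kernel of $\sigma$ on $\cA_0$ is $\cJ$. Hence $\tau$ induces a bijection
$\cC_U\to\cA_0/\cJ$, whose inverse is induced by $\sigma$.
\end{theorem}
\begin{prooof}
If $a\in\cA_0$ and $\sigma(a)=0$, then all terms of (\ref{normal}) have
$|\alpha|=|\beta|>0$, so $a\in\cJ$. For the converse we show that
$\sigma(a\circ b)=0$ whenever $b$ has positive weight.

Let $S_d\subset\cF^d$ be the span of all $\sigma(a\circ b)$ such that $a\in\cF^r$,
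$b\in\cF^s$, $r+s\geq d$, and $b$ has positive weight. It suffices to prove
$S_d\subset S_{d+1}$, for then $S_0\subset\bigcap_d\cF^d=0$. Take such a pair $a,b$
and compute modulo $S_{d+1}$. This allows us to change $a$ by an element of
$\cF^{r+1}$, and $b$ by an element of $\cF^{s+1}$ of positive weight.

Expanding $a$ by (\ref{normal}), we may thus assume
$a=u^\alpha\circ\tau(\phi)\circ v^\beta$. We move $\tau(\phi)\circ v^\beta$ into
$b$; this preserves $r+s$ and keeps the weight of $b$ positive. Expanding the new
$b$, we may assume $b=u^\gamma\circ\tau(\psi)\circ v^\delta$ with
$|\delta|>|\gamma|$. We move $u^\gamma$ into $a$, which again preserves $r+s$ and
keeps the weight of $b$ positive. Now $a=u^\alpha\circ u^\gamma$, and by
Proposition \ref{basic}.2 we may replace this by $u^{\alpha+\gamma}$. But
$\sigma(u^{\alpha+\gamma}\circ\tau(\psi)\circ v^\delta)=0$, because $\delta\neq0$.
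\end{prooof}

We transport the product of $\cA_0/\cJ$ to $\cC_U$:
\begin{equation}\label{star}
  \phi*\psi:=\sigma\big(\tau(\phi)\circ\tau(\psi)\big),\quad\mbox{that is,}\quad
  \tau(\phi*\psi)\equiv\tau(\phi)\circ\tau(\psi)\ \mbox{ modulo }\cJ .
\end{equation}
The second form shows that $*$ is determined by the filtered algebra
$(\cA,\circ)$ over $\Real[[\nu]]$, its subspace $\cC_U$ and the element $H$.

To compare charts, identify $y^i$ with the fibrewise linear function $dx^i$ on
$TM$. Then $\cW$ consists of formal series of tensor fields, and on $\cW$ only the
last two terms of $\Theta$ contribute. So the filtered algebra $(\cW,\circ)$, its
subspace $\cC_U$ and the map $Q$ do not depend on the chart. For a vector field $X$
on $U$ put $p_X:=X^i\circ p_i$.

\begin{lemma}\label{glue}
Let $X,Y$ be vector fields on $U$ and let $w\in\cW$.
\begin{enumerate}
\item We have $H=y^i\circ p_i$ and
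 \begin{equation}\label{rel}
   [p_X,w]=\nu\nabla_Xw,\qquad
   [p_X,p_Y]=\nu\big(p_{[X,Y]}-\omega(X,Y)+Q(R(X,Y))\big).
 \end{equation}
\item The products $*$ of two charts agree on their intersection.
\end{enumerate}
\end{lemma}
\begin{prooof}
1. We have $[\xi_i,w]=\nu\p_iw$ and $[\xi_i,\xi_j]=-\nu\omega_{ij}$. Since $Q(K)$
is quadratic in $y$ and $e$, also $[Q(K),w]=\nu\{Q(K),w\}$. The definition of $Q$
gives $\{Q(K),y^j\}=-K^j_ly^l$ and $\{Q(K),e^A\}=-K^A_Be^B$. Thus
$\{Q(K),\cdot\}$ acts on $\cW$ by the natural action of $K$ on tensors. This
action annihilates $\omega$ and $q$, whence $\{Q(K),Q(L)\}=Q([K,L])$. As
$R(\p_i,\p_j)=\p_iK_j-\p_jK_i+[K_i,K_j]$, we obtain (\ref{rel}) for coordinate
fields. The general case follows by the Leibniz rule, since functions on $U$ are
central in $\cW$. Finally,
\[
  y^i\circ p_i-y^ip_i=\tfrac12[y^i,p_i]=\tfrac\nu2(K_i)^i_l\,y^l
   =\tfrac\nu2(K_l)^i_i\,y^l=0,
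\]
because $\nabla^M$ is torsion-free and $\omega$-skew matrices have trace zero.

2. The construction commutes with restriction to open subsets, so we may assume
that both charts have the domain $U$. Mark the objects of the second chart by
primes, and let $\tilde p_i:=p_{\p'_i}\in\cA$. The leading terms
$(\p x^j/\p x'^i)\xi_j$ of the $\tilde p_i$ arise from the $\xi_j$ by an invertible
linear substitution. As in Proposition \ref{weights}.2, every element of $\cA$ is
therefore uniquely of the form $\sum w_\alpha\circ\tilde p^{\,\alpha}$ with
$w_\alpha\in\cW$, and it lies in $\cF^d$ exactly when
$w_\alpha\in\cF^{d-|\alpha|}$ for all $\alpha$. The same holds for $\cA'$ and the
$p'_i$. The product of two such expansions is brought back to this form by the
relations (\ref{rel}) for the commuting fields $\p'_i$, and these relations are the
same in $\cA$ and $\cA'$. Hence
$\sum w_\alpha\circ p'^{\,\alpha}\mapsto\sum w_\alpha\circ\tilde p^{\,\alpha}$ is an
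isomorphism of filtered algebras. It is the identity on $\cW\supset\cC_U$ and maps
$H'=y'^i\circ p'_i$ to $y'^i\circ\tilde p_i=y^j\circ p_j=H$. So the two products
coincide.
\end{prooof}

The local products thus define a product on $\Gamma(\Ext E^*)[[\nu]]$. We extend it
complex bilinearly, put $\nu={\bf i}\lambda$, and obtain a
$\Complex[[\lambda]]$-bilinear product on $\cC$ which depends only on
$(M,\omega,\nabla^M,E,q,\nabla^E)$. For $\phi,\psi\in\cC_0$ we write
\[
   \phi*\psi=\sum_{t=0}^\infty\Big(\frac{{\bf i}\lambda}2\Big)^tM_t(\phi,\psi).
\]

\begin{theorem}\label{ass}
The product $*$ on $\cC$ has the following properties.
\begin{enumerate}
\item It is associative with unit $1$. The map $P_E$ is an automorphism, and
  $P_\lambda$ and $C$ are graded antiautomorphisms.
\item Each $M_t$ is a real bidifferential operator. For $t\geq1$ it vanishes when
  one argument is a constant function. If $\phi,\psi$ have Grassmann degrees
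  $d_1,d_2$, then
  \begin{equation}\label{sym}
     M_t(\psi,\phi)=(-1)^t(-1)^{d_1d_2}M_t(\phi,\psi).
  \end{equation}
\end{enumerate}
\end{theorem}
\begin{prooof}
We may work in a chart. The algebra $\cA_0/\cJ$ is associative. Its unit is
$1=\tau(1)$, which gives the statement about constants. The maps $P_E$ and $T$
preserve $\cC_U$ and $\cJ$ and commute with $\tau$. By (\ref{star}) they are
therefore an automorphism and a graded antiautomorphism of $*$, respectively. On
$\cC_U$ the map $T$ is $\nu\mapsto-\nu$. This proves (\ref{sym}) and the statement
about $P_\lambda$. The $M_t$ are real by construction, and together with
(\ref{sym}) this gives the statement about $C$.

The quotient $\cA/\cF^d$ is the space of sections of a vector bundle of finite rank
over $U$, on which $\circ$ is bidifferential. On this quotient $\Delta$ is a
differential operator. Hence so are the polynomials $\pi_k$ in $\Delta$, the map
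$\Phi$, the finite sum $\Phi^{-1}=\sum_{r<d}(1-\Phi)^r$, and $\sigma$. Their orders
are bounded in terms of $d$ alone. Taking $d>3t+n$ in (\ref{star}) shows that $M_t$
is bidifferential.
\end{prooof}

\subsection{Identification of the super-Poisson bracket}

We again work in a chart. Since $p_i$ is even and $p_i\equiv\xi_i$ modulo $\cF^2$,
every $a\in\cA$ is uniquely a power series in $y,p,\nu$ for the undeformed product,
with coefficients in $\Gamma(U,\Ext E^*)$. Let $\eps(a)$ be its constant term. The
map $\eps$ preserves the filtration, so it vanishes on $\cF^{n+1}$, and
\[
   \eps(a\circ b)=\eps(ab)=\eps(a)\wedge\eps(b),\qquad
   \eps\big(\nu^{-1}[a,b]\big)=\eps\{a,b\}.
\]

\begin{lemma}\label{classical}
Let $a\in\cA$.
\begin{enumerate}
\item $\eps$ vanishes on $\cA_k$ for $k\neq0$, and $\eps(a)=\sigma(a)|_{\nu=0}$.
\item If $\eps(a)=0$ and $b\in\cA_0$, then $\eps\{a,b\}=0$.
\end{enumerate}
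\end{lemma}
\begin{prooof}
1. Modulo $\nu$ we have $\Delta a\equiv y^i\{p_i,a\}+p_i\{y^i,a\}$, so
$\eps\Delta=0$. For $a\in\cA_k$ and large $N$ this gives
$(-k)^N\eps(a)=\eps((\Delta-k)^Na)=0$, which is the first assertion. It implies
$\eps\pi_0=\eps$ and $\eps(u_j)=\eps(v_j)=0$. Now apply $\eps$ to (\ref{normal}).

2. By part 1, each term in the expansion (\ref{normal}) of $a$ has a factor $\nu$,
$u_j$ or $v_j$. The operation $\nu^{-1}[\,\cdot\,,b]$ is $\nu$-linear, preserves
weights and obeys the graded Leibniz rule. So it turns each term into a sum of
products containing a factor $\nu$ or a factor of weight $\pm1$, and $\eps$
annihilates these.
\end{prooof}

\begin{theorem}\label{bracket}
For all $\phi,\psi\in\cC_0$,
\[
   M_0(\phi,\psi)=\phi\wedge\psi,\qquad M_1(\phi,\psi)=\{\phi,\psi\}_R .
\]
Thus $(\cC,*)$ is a deformation quantization of
$(\cC_0,\wedge,\{\ ,\ \}_R)$.
\end{theorem}
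\begin{prooof}
We may take $\phi$ and $\psi$ real. Lemma \ref{classical}.1 gives
$\eps(\tau\phi)=\phi$ and
$M_0(\phi,\psi)=\eps(\tau\phi\circ\tau\psi)=\phi\wedge\psi$. By (\ref{sym}), $M_1$
is the coefficient of $\nu$ in the supercommutator of $*$. Using both parts of the
lemma we find
\[
  M_1(\phi,\psi)=\sigma\big(\nu^{-1}[\tau\phi,\tau\psi]\big)\big|_{\nu=0}
   =\eps\{\tau\phi,\tau\psi\}=\eps\{\phi,\tau\psi\}.
\]
Write $\tau\psi\equiv\psi+p_ka^k+y^kb_k$ modulo $\nu$ with $a^k,b_k\in\cA$, and let
$c^k:=\eps(a^k)$. We have $\{\phi,y^k\}=0$, and $\{\phi,p_k\}=-\nabla^E_k\phi$ by
(\ref{rel}). Therefore
\begin{equation}\label{M1}
  M_1(\phi,\psi)=q^{AB}(j(e_A)\phi)\wedge(i(e_B)\psi)-\nabla^E_k\phi\wedge c^k .
\end{equation}
To find $c^k$, apply Lemma \ref{classical}.2 to $p_j$ and $\tau\psi$. By
(\ref{rel}), and since $\eps(\nabla_jy^k)=0$, this gives
\[
  0=\eps\{p_j,\tau\psi\}=\nabla^E_j\psi+
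   \Big(-\omega_{jk}+\tfrac12\,q\big(e_A,R^E(\p_j,\p_k)e_B\big)e^A\wedge e^B\Big)
   \wedge c^k .
\]
After contraction with $\Lambda^{ij}$ this reads, by (\ref{hatR}),
\[
   (1-2\hat R^E)^i_k\wedge c^k=-\Lambda^{ij}\nabla^E_j\psi .
\]
Solving for $c^k$ and substituting in (\ref{M1}) gives (\ref{Rothstein}).
\end{prooof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The last computation is Dirac's formula for the second class constraints
  $p_i=0$. The Jacobi identity for (\ref{Rothstein}) has not been used; it follows
  from the associativity of $*$.
\item As matrices, $\hat R^E\Lambda=\Lambda(\hat R^E)^{\rm t}$. Hence
  $(1-2\hat R^E)^{-1}\Lambda=G\Lambda G^{\rm t}$ with $G=(1-2\hat R^E)^{-1/2}$,
  which is the form in which $M_1$ appears in \cite[Theorem 1.4]{Bor00}. We do not
  claim that the operators $M_t$ for $t\geq2$ coincide with those produced by
  Fedosov's recursion.
\item For $E=0$ we obtain a star product with real coefficients and the symmetry
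  (\ref{sym}) on every symplectic manifold. It is denoted by $*_M$ below.
\end{enumerate}

\section{The flat case}

Suppose that $\nabla^E$ is flat. We may then use charts whose frames $e_A$ are
covariantly constant. The Grassmann polynomials in the $e^A$ with coefficients in
$\Real[[\nu]]$ form a subalgebra ${\rm Cl}$ of $(\cA,\circ)$, a formal Clifford
algebra. As in \cite[Section 2]{Bor00}, the star product factorizes.

\begin{theorem}
In such a chart, for $f,g\in C^\infty(U)$ and $\chi,\chi'\in{\rm Cl}$,
\[
    (f\chi)*(g\chi')=(f*_Mg)\,(\chi\circ\chi').
\]
\end{theorem}
\begin{prooof}
We have $\cA=\cA^M\otimes_{\Real[[\nu]]}{\rm Cl}$, where $\cA^M$ is the algebra
belonging to $E=0$. The $K_i$ vanish on $E$, so $H\in\cA^M$. Hence $\Delta$ acts on
the first factor only, and so do $\pi_k$, $\tau$, $\Phi$ and $\sigma$. The formula
now follows from (\ref{star}).
\end{prooof}

\begin{thebibliography}{99}

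\bibitem{Ama21} A.~Amabel, {\em Deformation quantization for supermanifolds via
Gelfand--Kazhdan descent}, arXiv:2110.01007.

\bibitem{BFFLS78} F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz,
D.~Sternheimer, {\em Deformation theory and quantization I, II},
Ann. Phys. {\bf 111} (1978), 61--110, 111--151.

\bibitem{Ber09} K.~Bering, {\em Three natural generalizations of Fedosov
quantization}, SIGMA {\bf 5} (2009), 036.

\bibitem{Bor96} M.~Bordemann, {\em On the deformation quantization of
super-Poisson brackets}, arXiv:q-alg/9605038.

\bibitem{Bor00} M.~Bordemann, {\em The deformation quantization of certain
super-Poisson brackets and BRST cohomology}, arXiv:math/0003218.

\bibitem{BLPW14} T.~Braden, A.~Licata, N.~Proudfoot, B.~Webster,
{\em Quantizations of conical symplectic resolutions II: category $\mathcal O$ and
symplectic duality}, arXiv:1407.0964.

\bibitem{CF07} A.~S.~Cattaneo, G.~Felder, {\em Relative formality theorem and
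quantisation of coisotropic submanifolds}, Adv. Math. {\bf 208} (2007), 521--548.

\bibitem{Cha24} L.~Charles, {\em Landau levels on a compact manifold},
Ann. H. Lebesgue {\bf 7} (2024), 69--121.

\bibitem{CLM26} C.~Cren, J.-M.~Lescure, O.~Mohsen, {\em Symplectic algebroids,
groupoid Toeplitz operators and deformation quantization}, arXiv:2604.10370.

\bibitem{DL83} M.~De Wilde, P.~B.~A.~Lecomte, {\em Existence of star-products and
of formal deformations of the Poisson Lie algebra of arbitrary symplectic
manifolds}, Lett. Math. Phys. {\bf 7} (1983), 487--496.

\bibitem{DLS01} V.~A.~Dolgushev, S.~L.~Lyakhovich, A.~A.~Sharapov, {\em Wick type
deformation quantization of Fedosov manifolds}, arXiv:hep-th/0101032.

\bibitem{Fed94} B.~V.~Fedosov, {\em A simple geometrical construction of
deformation quantization}, J. Differential Geom. {\bf 40} (1994), 213--238.

\bibitem{GL00} M.~A.~Grigoriev, S.~L.~Lyakhovich, {\em Fedosov deformation
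quantization as a BRST theory}, arXiv:hep-th/0003114.

\bibitem{Gui95} V.~Guillemin, {\em Star products on compact pre-quantizable
symplectic manifolds}, Lett. Math. Phys. {\bf 35} (1995), 85--89.

\bibitem{Hab95} K.~Habermann, {\em The Dirac operator on symplectic spinors},
Ann. Global Anal. Geom. {\bf 13} (1995), 155--168.

\bibitem{Kar16} A.~Karabegov, {\em Deformation quantization with separation of
variables on a super-K\"ahler manifold}, arXiv:1606.01438.

\bibitem{Kon03} M.~Kontsevich, {\em Deformation quantization of Poisson manifolds},
Lett. Math. Phys. {\bf 66} (2003), 157--216.

\bibitem{Kor22} Yu.~A.~Kordyukov, {\em Berezin--Toeplitz quantization associated
with higher Landau levels of the Bochner Laplacian}, J. Spectr. Theory {\bf 12}
(2022), 143--167.

\bibitem{Los15} I.~Losev, {\em On categories $\mathcal O$ for quantized symplectic
resolutions}, arXiv:1502.00595.

\bibitem{Mel04} R.~Melrose, {\em Star products and local line bundles},
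arXiv:0801.0153.

\bibitem{Rot91} M.~Rothstein, {\em The structure of supersymplectic
supermanifolds}, in: Differential Geometric Methods in Theoretical Physics,
Lecture Notes in Physics {\bf 375}, Springer, 1991, 331--343.

\bibitem{Val11} J.~A.~Vallejo, {\em Symplectic connections and Fedosov's
quantization on supermanifolds}, arXiv:1110.5700.

\end{thebibliography}
\end{document}
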